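\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{setting}{Setting}[section]
\theoremstyle{plain}
\newtheorem{theorem}[setting]{Theorem}
\newtheorem{lemma}[setting]{Lemma}
\newtheorem{corollary}[setting]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}{\tilde a}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vs}{\varsigma}
\newcommand{\dr}{\mathsf{D}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
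\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}

\title{Invasion beyond the many-demes limit:\\
the survival threshold of interacting diffusions\\ on transient networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the many-demes limit, a rare type in a subdivided population is described by a forest of excursions, which survives if and only if an explicit number $R$ exceeds one. This limit concerns uniform migration and bounded time intervals. We show that the forest also decides invasion on infinite networks of demes, and we compute the first correction to its threshold. Let $m$ be any symmetric migration matrix with $\sum_{n\ge1}m^n(i,j)\le\delta$ for all $i,j$. If $R>1$, then the survival probability differs from that of the forest by $O(\delta)$. If long loops of the migration walk are rare and immigration suffers from competition, then the threshold on a homogeneous network is $R=1+\sum_n\lambda_n m^n(i,i)+o(\delta)$, where the coefficients $\lambda_n$ do not depend on the network. The survival half of this statement holds without competition. The results cover frequency-dependent selection, resampling and migration, and use neither duality nor monotonicity.
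\end{abstract}

\tableofcontents

\section{Introduction}
The island model replaces the geography of a subdivided population by a pool of migrants which all demes share equally. It is popular because it turns the question whether a rare type can invade into a question about a branching process: if there are many demes, then an emigrant never meets a relative. In a real habitat, migrants stay close to their origin and do meet relatives. One would like to know whether the verdict of the island model remains correct there, and how far these meetings move the threshold for invasion.

We now formulate this question for interacting diffusions. Let $\Lambda$ be a countable set of demes, let $m$ be a stochastic matrix on $\Lambda$, let $W(i)$, $i\in\Lambda$, be independent Brownian motions, and let the frequencies $X_t(i)\in[0,1]$ solve
\begin{equation}\label{eq:X}
dX_t(i)=\sum_{j\in\Lambda}m(i,j)X_t(j)f\bigl(X_t(j),X_t(i)\bigr)\,dt+h\bigl(X_t(i)\bigr)\,dt+\sqrt{\sigma^2\bigl(X_t(i)\bigr)}\,dW_t(i)
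\end{equation}
with a summable initial state. For uniform migration on $D$ demes, Hutzenthaler \& Pieper~\cite{HP20} proved that the system converges as $D\to\infty$ to a forest of excursions. Special cases are due to Hutzenthaler~\cite{H12} and Dawson \& Greven~\cite{DG14}. By Hutzenthaler~\cite{H09}, the forest survives with positive probability if and only if the number $R$ in~\eqref{eq:ell} below exceeds one. Convergence on bounded time intervals says nothing about the survival of~\eqref{eq:X} itself. The lack of a criterion for global extinction of such spatial systems was the motivation of~\cite{H09}. Hutzenthaler, Jordan \& Metzler~\cite{HJM22} likewise turn to the many-demes limit because their spatial model of defense traits has no suitable dual.

In this paper, we answer both parts of the question for networks on which the migration walk rarely returns. Theorem~\ref{thm:prob} shows that the forest gives the survival probability up to an error of the order of the Green function of the walk. Theorem~\ref{thm:threshold} identifies the first correction to the threshold $R=1$.

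The form of this correction can be understood as follows. The forest is linear, and the drift of~\eqref{eq:X} departs from it only when migrants arrive on an occupied deme. Near the threshold the population is sparse, so the migrants and the residents are typically close relatives. Suppose that their ancestral lineages split on deme $i$ and have since made $n-1$ migrations in total. Then the two lineages interact with mean weight $m^n(i,i)$, whichever of them made the migrations. The frequencies on their demes are distributed as in the forest, and they determine a mean cost $\lambda_n$. So meetings of relatives reduce the reproduction number by $\sum_n\lambda_nm^n(i,i)$. The difficulty is that survival is a statement about infinite time. The process will create crowded regions in which this picture is false, and in general there is no comparison principle which would let us discard them.

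In the literature, the forest has been linked to spatial systems in the direction of extinction. For linear migration, Hutzenthaler \& Wakolbinger~\cite{HW07} (concave drift, local extinction) and Hutzenthaler~\cite{H12} (subadditive drift, global extinction) show that $R\le1$ implies extinction. In the other direction, Etheridge~\cite{E04}, Blath, Etheridge \& Meredith~\cite{BEM07}, and Birkner \& Depperschmidt~\cite{BD07} prove survival of locally regulated populations on $\Z^d$ for sufficiently favourable parameters. They compare with oriented percolation and do not locate the threshold. Sharp results are known for the long-range contact process on $\Z^d$, in which a deme is either empty or occupied. Bramson, Durrett \& Swindle~\cite{BDS89} found the order of the correction, Durrett \& Perkins~\cite{DP99} found the constant for $d\ge2$ through convergence to super-Brownian motion, and van der Hofstad \& Sakai~\cite{HS05} obtained $1+\sum_{n\ge2}m^n(0,0)$ with an error bound for $d>4$ through the lace expansion. Perturbation expansions around the mean-field limit are also used for patch-occupancy models in ecology; see Cornell \& Ovaskainen~\cite{CO08}. Theorem~\ref{thm:threshold} is a counterpart of the Durrett--Perkins theorem for demes with their own stochastic dynamics, and it needs no Euclidean structure. We know of no earlier result of this precision for~\eqref{eq:X}. Our starting point is the idea of Griffeath~\cite{G83} and Holley \& Liggett~\cite{HL81} to prove survival by bounding the second moment of a linear system which lives on the occupied sites.

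The paper is organized as follows. Subsection~\ref{ss:setting} contains the assumptions and defines the coefficients $\lambda_n$. Subsection~\ref{ss:main} states the results, Subsection~\ref{ss:ideas} explains the proofs, and Subsection~\ref{ss:appl} applies the results to selection--mutation balance. Section~\ref{sec:weights} constructs the linear system and proves Theorem~\ref{thm:prob}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:threshold}.

\subsection{Notation}
We write $(mu)_i=\sum_jm(i,j)u_j$, and $m^n$ is the $n$-th power of $m$. Products of vectors are taken componentwise. For a measure $\pi$ we write $\pi(\varphi)=\int\varphi\,d\pi$. The letters $C$ and $c$ denote constants in $(0,\infty)$ which may change from line to line. They depend only on a fixed triple of coefficient functions and are valid throughout a neighbourhood of it. They do not depend on the network, the initial state or the time horizon. Dependence on further parameters is shown by subscripts.

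\subsection{Setting and loop coefficients}\label{ss:setting}
\begin{setting}[Coefficient functions]\label{set:coeff}
A triple $\cc=(f,h,\sigma^2)$ is \emph{admissible} if $\sigma^2(x)=x(1-x)a(x)$, if $f\colon[0,1]^2\to(0,\infty)$, $h\colon[0,1]\to\mathbb{R}$ and $a\colon[0,1]\to(0,\infty)$ are of class $C^3$, if $h(0)=0$, and if $yf(y,1)+h(1)\le0$ for all $y\in[0,1]$. Distances between triples are measured in the $C^3$-norm of $(f,h,a)$.
\end{setting}

\begin{setting}[Network and initial state]\label{set:network}
A \emph{network} is a symmetric stochastic matrix $m$ on a countable set $\Lambda$ with
\[
\delta:=\sup_{i,j}\sum_{n\ge1}m^n(i,j)<\infty .
\]
We put $\delta_n:=\sup_i\sum_{p\ge n}m^p(i,i)$. Given a null sequence $\omega$, the network has \emph{$\omega$-tight loops} if $\delta_n\le\omega(n)\delta$ for all $n\in\N$. The process $X$ is any $[0,1]^\Lambda$-valued weak solution of~\eqref{eq:X} with a deterministic summable initial state $x\neq0$. The event of \emph{survival} is $\cS:=\{\sup_t\sum_iX_t(i)=\infty\}$. We say that $X$ \emph{dies out} if $\sum_iX_t(i)\to0$ almost surely.
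\end{setting}
Solutions can be constructed as in Shiga \& Shimizu~\cite{SS80}. We do not use uniqueness.

An isolated deme follows the diffusion $\xi$ with generator $A=h\partial+\frac12\sigma^2\partial^2$, and it founds new colonies at rate $\at(y):=yf(y,0)$. The scale density, the speed measure and the Green operator of $\xi$ are
\[
s(x):=\exp\Bigl(-\int_0^x\frac{2h}{\sigma^2}\Bigr),\qquad
\pi(dy):=\frac{2\,dy}{\sigma^2(y)s(y)},\qquad
G\varphi(x):=\int_0^xs(z)\int_z^1\varphi\,d\pi\,dz .
\]
The \emph{reproductive value} of a deme and the \emph{reproduction number} of the forest are
\begin{equation}\label{eq:ell}
\ell:=G\at,\qquad R:=\ell'(0)=\pi(\at).
\end{equation}
For $\theta>0$ let $q_\theta(x):=\E_x\exp(-\theta\int_0^\infty\at(\xi_t)\,dt)$. If $R>1$, then the equation $-q_\theta'(0)=\theta$ has a unique root $\theta_*>0$; see Lemma~\ref{l:q}. The survival probability of the forest with roots $(x_i)$ is then
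\[
p(x):=1-\prod_iq_{\theta_*}(x_i);
\]
compare \cite[Theorem~2]{H09}. Our proofs use only this analytic description of the forest.

Next we define
\begin{equation}\label{eq:beta}
r:=\frac{R\at}{\ell},\qquad \tau:=\frac{\sigma^2\ell'}{\ell},\qquad \vs:=\sigma^2(\ell')^2,\qquad
\beta(y,x):=\frac{y\,[Rf(y,0)-f(y,x)\ell'(x)]}{\ell(y)\ell(x)} .
\end{equation}
By Lemma~\ref{l:green}, these functions extend continuously to the boundary, $r$ is strictly positive, and $\tau\in C^2([0,1])$. The \emph{collision function} $\beta(y,x)$ measures the reproductive value which is lost because migrants from a deme in state $y$ arrive on a deme in state $x$ instead of an empty one. It may have either sign.

By \cite[Theorem~8.2.1]{EK86}, the closures of $\hat A:=A+\tau\partial$ and of $A+2\tau\partial$, both defined on $C^\infty([0,1])$, generate Feller semigroups on $C([0,1])$. Hence the following positive operators on $C([0,1]^2)$ are well defined:
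\[
\cR\varphi:=\bigl(r(x)+r(y)-\hat A_x-\hat A_y\bigr)^{-1}\varphi,\qquad
\cR^{\Delta}\varphi:=\bigl(2r-A-2\tau\partial\bigr)^{-1}\bigl[x\mapsto\varphi(x,x)\bigr].
\]
Put $\beta_1:=\beta$ and, for $n\in\N$,
\begin{equation}\label{eq:lambda}
\beta_{n+1}(x,y):=r(x)\,\cR\beta_n(0,y)+r(y)\,\cR\beta_n(x,0),\qquad
\lambda_n:=\pi\bigl(\vs\,\cR^\Delta\beta_n\bigr).
\end{equation}
We call the numbers $\lambda_n$ the \emph{loop coefficients}. Both operators map $r(x)+r(y)$ to the constant $1$. By induction, $\beta_n$, $\cR\beta_n$, $\cR^\Delta\beta_n$ and $\lambda_n$ are therefore bounded uniformly in $n$, and they are positive if $\beta>0$. In the heuristic above, $\hat A$ governs a deme which hosts one ancestral lineage, and $A+2\tau\partial$ governs a deme which hosts two. A lineage emigrates at rate $r$ and restarts in state $0$, and lineages split with intensity $\vs\,d\pi$.

\subsection{Main results: Survival probability and survival threshold}\label{ss:main}
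\begin{theorem}[Survival probability]\label{thm:prob}
Let $\cc$ be admissible with $R>1$. Then there is a constant $C$ such that, for every network and every summable initial state $x$,
\[
|\Prob(\cS)-p(x)|\le C\delta .
\]
\end{theorem}

Near the threshold the coefficients have to vary with the network. We therefore fix a critical triple and consider all triples close to it.

\begin{theorem}[Survival threshold]\label{thm:threshold}
Let $\cc^\circ$ be admissible with reproduction number $1$, collision function $\beta^\circ$ and loop coefficients $\lambda_n$. For a network $m$ put
\[
\kappa(i):=\sum_{n\ge1}\lambda_n\,m^n(i,i).
\]
For every null sequence $\omega$ and every $\eps>0$ there is an $\eta>0$ with the following property. Let $\cc$ be admissible, within distance $\eta$ of $\cc^\circ$, and with reproduction number $R$. Let $m$ have $\omega$-tight loops and $\delta\le\eta$.
\begin{enumerate}
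\item[\textup{(i)}] If $R\ge1+\sup_i\kappa(i)+\eps\delta$, then $\Prob(\cS)\ge\eta\min\{1,\delta\sum_ix_i\}>0$.
\item[\textup{(ii)}] If $\beta^\circ>0$ on $[0,1]^2$ and $R\le1+\inf_i\kappa(i)-\eps\delta$, then $\E\int_0^\infty\sum_iX_t(i)\,dt<\infty$, and $X$ dies out.
\end{enumerate}
\end{theorem}

If $\beta^\circ>0$ and $m^n(i,i)$ does not depend on $i$, then the threshold is thus $R=1+\kappa+o(\delta)$. In particular, a supercritical forest does not guarantee survival. Part~(i) has no sign condition. Whenever $\sup_i\kappa(i)<-\eps\delta$, it gives invasion by a type whose forest is subcritical. Without tightness of loops, Lemma~\ref{l:survival} still gives survival for $R\ge1+C_0\delta$.

The following families have $\delta\to0$ and $\omega$-tight loops for a common $\omega$.
\begin{enumerate}
\item[(a)] Uniform migration on $\{j\in\Z^d\colon0<|i-j|_\infty\le L\}$, where $d\ge3$ and $L\to\infty$. Here $m^n(i,j)\le CL^{-d}n^{-d/2}$; see~\cite{HS05}. So $\delta\asymp L^{-d}$, and with $\varrho:=2^{-d}\1_{[-1,1]^d}$,
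\[
\kappa=L^{-d}\Bigl(\sum_{n\ge2}\lambda_n\varrho^{*n}(0)+o(1)\Bigr).
\]
\item[(b)] Nearest-neighbour migration on the $k$-regular tree, or on $\Z^d$ with $k=2d$, where $k\to\infty$. Here $\delta\asymp1/k$ and $\delta_3=O(k^{-2})$, so $\kappa=\lambda_2/k+O(k^{-2})$.
\item[(c)] Fat-tailed migration $m(i,j)\propto(1\vee|i-j|/L)^{-d-\alpha}$ on $\Z^d$, where $d\ge1$, $0<\alpha<d\wedge2$ and $L\to\infty$. Here $m^n(i,j)\le CL^{-d}n^{-d/\alpha}$; see Chen \& Sakai~\cite{CS08}.
\end{enumerate}
Transience is essential to our method. In particular, finite-range migration on $\Z$ and $\Z^2$ is not covered.

\subsection{Main ideas and structure of the proofs}\label{ss:ideas}
We give the mass on deme $i$ a random weight $w_i$. The weights are chosen so that the weighted reproductive values $Y_i$ form a linear system and $\sum_iY_i$ is a martingale (Lemma~\ref{l:weights}). The rate at which a unit of $Y$ leaves a deme depends on the population there, but its destination is always chosen according to $m$. Expected numbers of meetings are therefore bounded by loop sums of $m$, however crowded the population is (Lemma~\ref{l:pairs}). The variance of the martingale is controlled by $\sum_iw_iY_i$. This quantity decreases through growth of the population and increases through meetings (Lemma~\ref{l:energy}). Together these facts give survival for $R\ge1+C_0\delta$, and Theorem~\ref{thm:prob} follows.

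The exact constant needs three more steps. First, a concave test function shows that meetings in crowded surroundings contribute only $o(\delta)$ (Lemma~\ref{l:crowded}). Second, demes which meet have almost equal weights, so that to first order nothing is lost in the second moment method (Lemma~\ref{l:equal}). Third, we evaluate the remaining meetings with a corrector in the sense of the perturbed test function method (Lemmas~\ref{l:corrector} and~\ref{l:average}). The corrector is graded by the number of migrations, an idea related to the migration levels of~\cite{H12,HP20}. For extinction we apply the same corrector to the unweighted population and cut it off in crowded surroundings.

\subsection{Application: Selection--mutation balance}\label{ss:appl}
Let $\gamma\in C^3([0,1])$ satisfy $\gamma'<0$ and $\gamma(1)\le0$, and let $\sigma^2$ be as in Setting~\ref{set:coeff}. For $\mu\ge0$ consider
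\begin{equation}\label{eq:step}
dX_t(i)=\sum_jm(i,j)\bigl(X_t(j)-X_t(i)\bigr)dt+X_t(i)\bigl(\gamma(X_t(i))-\mu\bigr)dt+\sqrt{\sigma^2(X_t(i))}\,dW_t(i).
\end{equation}
The stepping stone model for a beneficial allele which is lost by mutation at rate $\mu$ is the case in which $\gamma(x)$ is proportional to $1-x$. Equation~\eqref{eq:step} is~\eqref{eq:X} with $f=1$ and $h(x)=x(\gamma(x)-\mu-1)$. By~\eqref{eq:ell}, $R(\mu)$ is smooth, has negative derivative and tends to $0$ as $\mu\to\infty$. Assume that $R(0)>1$. Define $\mu_*$ by $R(\mu_*)=1$, and let $\lambda_n$ be the loop coefficients at $\mu_*$.

\begin{corollary}[Critical mutation rate]\label{cor:mu}
All $\lambda_n$ are positive. Let $\eps>0$ and consider one of the families \textup{(a)--(c)}. If $\delta$ is small enough, then~\eqref{eq:step} survives with positive probability whenever $0\le\mu\le\mu_*-(\kappa+\eps\delta)/|R'(\mu_*)|$, and it dies out whenever $\mu\ge\mu_*-(\kappa-\eps\delta)/|R'(\mu_*)|$.
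\end{corollary}
\begin{proof}
Put $k:=(\gamma-\mu-1)\ell'+1$. The equation $A\ell=-x$ reads $\frac12\sigma^2\ell''=-xk$. This gives $k(1)=0$ and $(k/s)'=\gamma'\ell'/s<0$. Since $s(x)\to\infty$ as $x\to1$, we obtain $k>0$ and hence $\ell''<0$ on $[0,1)$. Thus $\beta(y,x)=y(\ell'(0)-\ell'(x))/(\ell(y)\ell(x))$ is positive on $[0,1]^2$, and so $\lambda_n>0$. For $\mu$ in a neighbourhood of $\mu_*$ the claims follow from Theorem~\ref{thm:threshold}. On the remaining compact part of $[0,\mu_*)$, Lemma~\ref{l:survival} applies. For $\mu>\mu_*$, equation~\eqref{eq:M} below shows that the expected total mass decays exponentially.
\end{proof}

The model of altruistic defense in \cite{HJM22,HP20} is also admissible, so Theorem~\ref{thm:prob} gives its invasion probability. When cost equals benefit in that model, $\ell$ is proportional to $\at$ and $f(y,x)\ell'(x)$ does not depend on $x$. Hence $\beta=0$ there, and all loop coefficients vanish.

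\section{A linear system on the occupied demes}\label{sec:weights}
From now on we assume Settings~\ref{set:coeff} and~\ref{set:network} and that $\delta\le1$.

\subsection{The reproductive value}
The first lemma provides the regularity of $\ell$ up to the boundary.

\begin{lemma}[Green operator]\label{l:green}
Let $k\in\{0,1,2\}$ and $\varphi(x)=x\bar\varphi(x)$ with $\bar\varphi\in C^k([0,1])$. Then $G\varphi\in C^{k+1}([0,1])$, and it depends continuously on $(\cc,\bar\varphi)$. Moreover, $|(G\varphi)'(z)|\le C\sup_{[z,1]}|\bar\varphi|$, and $\bar\varphi>0$ implies $(G\varphi)'>0$ on $[0,1]$. If $k\ge1$, then $AG\varphi=-\varphi$.
\end{lemma}
\begin{proof}
Put $\nu:=-2h(1)/a(1)>0$. The function $2h/\sigma^2+\nu/(1-x)$ is in $C^1([0,1])$. So $s(x)=(1-x)^{-\nu}\tilde s(x)$ with a positive $\tilde s\in C^2([0,1])$. A substitution gives
\[
(G\varphi)'(z)=\tilde s(z)\int_0^1t^{\nu-1}\,\frac{2\bar\varphi}{a\tilde s}\bigl(1-t(1-z)\bigr)\,dt ,
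\]
which proves all claims except the last. The last follows by differentiating the definition of $G$.
\end{proof}

In particular, $\ell\in C^3([0,1])$, $A\ell=-\at$, and $c\le\ell'\le C$. Since $f>0$, there is a $c_0\in(0,1)$ with
\begin{equation}\label{eq:c0}
\frac{\ell(x)\beta(y,x)}{r(y)}=1-\frac{f(y,x)\ell'(x)}{Rf(y,0)}\le1-c_0 .
\end{equation}

We write $\dr F$ for the drift of a process $F$, so that $F-\int\dr F\,dt$ is a local martingale. We suppress the time variable and put
\[
u_i:=\ell(X(i)),\quad r_i:=r(X(i)),\quad \vs_i:=\vs(X(i)),\quad\beta_{ji}:=\beta(X(j),X(i)),\quad M:=\sum_iu_i .
\]
It\^o's formula gives $\dr u_i=-\at(X(i))+\sum_jm(i,j)X(j)f(X(j),X(i))\ell'(X(i))$. Hence
\begin{equation}\label{eq:ubounds}
c(mu)_i-Cu_i\le\dr u_i\le C(mu)_i ,
\end{equation}
and, by~\eqref{eq:beta},
\begin{equation}\label{eq:u}
du_i=\bigl[(m(ru))_i-r_iu_i+g_iu_i\bigr]dt+dN_i,\qquad g_i:=\frac{R-1}{R}\,r_i-\sum_jm(i,j)u_j\beta_{ji}.
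\end{equation}
Here $|g_i|\le C$, and the $N_i$ are orthogonal martingales with $d[N_i]=\vs_i\,dt\le Cu_i\,dt$. Iterating~\eqref{eq:ubounds} gives $\E M_t\le e^{Ct}M_0$. Thus $M$ is a continuous semimartingale with $d[M]\le CM\,dt$ and
\begin{equation}\label{eq:M}
\dr M=\frac{R-1}{R}\sum_ir_iu_i-\sum_{i,j}m(i,j)u_iu_j\beta_{ji}.
\end{equation}
By Gronwall's inequality, all moments of $M$ are bounded on bounded time intervals. For a time horizon $T$ we write
\[
\av{F}:=\E\int_0^TF_t\,dt .
\]
Below, every sum $F$ over demes or pairs of demes converges absolutely, as does the sum of the drifts of its terms, with bounds which are polynomial in $M$. So $\E F_T-F_0=\av{\dr F}$, and we use this without further comment.

\subsection{Weights and pairs}
The equation for the weights is singular on empty demes. We avoid this by adding a small auxiliary mass $e$ whose size is governed by a parameter $\zeta\in(0,1)$.

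\begin{lemma}[Weights]\label{l:weights}
There are adapted, absolutely continuous processes $e_i>0$ and $w_i>0$ with $\sum_ie_i\le\zeta e^{Ct}$, $w_i(0)=1$ and $w_i\le e^{Ct}$ such that $v:=u+e$ solves the linear equation in~\eqref{eq:u} and
\begin{equation}\label{eq:w}
v_iw_i'=\sum_jm(i,j)r_jv_j(w_j-w_i)-g_iv_iw_i .
\end{equation}
With $\Gamma_i:=\sum_jm(i,j)r_jv_j(w_i-w_j)^2$, the processes $Y:=wv$ and $Z:=w^2v$ satisfy
\begin{align}
dY_i&=\bigl[(m(rY))_i-r_iY_i\bigr]dt+w_i\,dN_i,\label{eq:Y}\\
dZ_i&=\bigl[(m(rZ))_i-r_iZ_i-g_iZ_i-\Gamma_i\bigr]dt+w_i^2\,dN_i.\label{eq:Z}
\end{align}
\end{lemma}
\begin{proof}
Let $e$ solve $e'=m(re)-re+ge$ in the space of summable sequences, with a strictly positive initial value of total mass $\zeta$. The operator on the right is bounded and has nonnegative off-diagonal entries. So $e_i(t)\ge e_i(0)e^{-Ct}$ and $\sum_ie_i\le\zeta e^{Ct}$. Equation~\eqref{eq:w} reads
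\[
w_i'=-\bigl((m(rv))_i/v_i+g_i\bigr)w_i+(m(rvw))_i/v_i ,
\]
and its coefficients are continuous in time. Start from the zero vector and solve these scalar equations repeatedly with initial value $1$, inserting the previous iterate in the last term. The iterates increase. They stay below the supersolution $e^{Ct}$, where $C\ge\sup|g|$. Their limit is the required solution. The product rule gives~\eqref{eq:Y} and~\eqref{eq:Z}.
\end{proof}

We always take $\zeta$ so small that $\sum_ie_i\le1$ on $[0,T]$. The symbol $\err$ denotes any process which is bounded on $[0,T]$ by $C'\zeta(1+M)^2$, where $C'$ does not depend on $\zeta$. \emph{All estimates of expectations involving the weights are understood up to an additive term which vanishes as $\zeta\to0$ with everything else fixed.} We put
\[
U:=\sum_iY_i,\qquad D:=\sum_iZ_i,\qquad\Gamma:=\sum_i\Gamma_i,\qquad\Phi:=\av{D},\qquad\cE:=M_0+\delta M_0^2 .
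\]
By~\eqref{eq:Y}, $U$ is a martingale with $U_0=M_0+\zeta$ and $\E U_t^2\le U_0^2+C\Phi$ for $t\le T$.

We will use test functions $\Theta(j,k)=\Theta(j,k;x)$ of two demes and the configuration. Each is a $C^2$-function of $x_j$, of $x_k$ and of one sum $\sum_iK_i\ell(x_i)$ with $K_i\ge0$. The functions, their derivatives and $\sum_iK_i$ are bounded uniformly in $(j,k)$. Let $\cL$ be the generator of~\eqref{eq:X}, and define
\begin{multline*}
\cA\Theta(j,k):=\bigl(\cL+\tau(x_j)\partial_{x_j}+\tau(x_k)\partial_{x_k}\bigr)\Theta(j,k)\\
+r(x_j)\sum_lm(j,l)\bigl(\Theta(l,k)-\Theta(j,k)\bigr)+r(x_k)\sum_lm(k,l)\bigl(\Theta(j,l)-\Theta(j,k)\bigr).
\end{multline*}

\begin{lemma}[Pair formula]\label{l:pairformula}
For such a test function, evaluated at $X$,
\begin{align}
\dr\sum_{j,k}Y_jY_k\Theta(j,k)&=\sum_{j,k}Y_jY_k\,\cA\Theta(j,k)+\sum_kw_k^2\vs_k\Theta(k,k)+\err,\label{eq:pairY}\\
\dr\sum_{j,k}u_ju_k\Theta(j,k)&=\sum_{j,k}u_ju_k\,(\cA+g_j+g_k)\Theta(j,k)+\sum_k\vs_k\Theta(k,k).\label{eq:pairu}
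\end{align}
The term $\err$ is absent if $\Theta$ does not depend on $x$.
\end{lemma}
\begin{proof}
Apply the product rule. By symmetry of $m$, the drifts in~\eqref{eq:Y} give the jump terms of $\cA$. The covariation of $Y_j$ and $Y_k$ gives the diagonal sum. The covariation of $Y_j$ and $\Theta$ has density $w_j(\sigma^2\ell')(X(j))\partial_{x_j}\Theta=(Y_j-w_je_j)\tau(X(j))\partial_{x_j}\Theta$, and the terms with $e_j$ sum to $\err$. The proof of~\eqref{eq:pairu} is the same, with~\eqref{eq:u} in place of~\eqref{eq:Y}.
\end{proof}

The next lemma bounds the number of meetings. It is important that the constant does not depend on $n$.

\begin{lemma}[Meetings]\label{l:pairs}
For all $n\in\N$, the process $\Pi_n:=\sum_{j,k}m^n(j,k)Y_jY_k$ satisfies $\av{\Pi_n}\le C(\cE+\delta_n\Phi)$.
\end{lemma}
\begin{proof}
We have $\cA m^n=(r_j+r_k)(m^{n+1}-m^n)$. With $y_n:=\av{\sum_{j,k}(r_j+r_k)m^n(j,k)Y_jY_k}$, equation~\eqref{eq:pairY} therefore gives
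\[
y_n\le y_{n+1}+\Pi_n(0)+C\Av{\sum_kZ_km^n(k,k)}.
\]
Dominated convergence shows that $y_n\to0$. Now sum from $n$ to $\infty$ and use $\sum_p\Pi_p(0)\le\delta U_0^2$ and $r\ge c$.
\end{proof}

\subsection{A survival criterion}
For $a,b>0$ put $d(a,b):=|a-b|/(a+b)$, and define
\[
B:=\sum_{j,k}m(j,k)Y_jY_k\beta_{jk},\qquad\Delta:=\sum_{j,k}m(j,k)Y_jY_k\,d(w_j,w_k),\qquad\Phi_*:=\frac1R\Av{\sum_ir_iZ_i}.
\]
Note that $c\Phi\le\Phi_*\le C\Phi$. The following lemma balances growth against meetings.

\begin{lemma}[Energy inequality]\label{l:energy}
We have $\E D_T+\frac{c_0}2\av{\Gamma}+(R-1)\Phi_*\le M_0+\av{B}+C\av{\Delta}$.
\end{lemma}
\begin{proof}
For $a,b>0$ and $y\le1-c_0$ we claim that
\begin{equation}\label{eq:elem}
ya^2\le yab+(1-\tfrac{c_0}2)(a-b)^2+C|y|\,ab\,d(a,b).
\end{equation}
Choose $L>1$ with $(1-c_0)L/(L-1)\le1-c_0/2$. If $a>Lb$, then $ya(a-b)\le(1-c_0/2)(a-b)^2$. If $a\le Lb$, then $a|a-b|\le(L+1)ab\,d(a,b)$. This proves~\eqref{eq:elem}. By~\eqref{eq:Z},
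\[
\dr D=-\frac{R-1}R\sum_ir_iZ_i-\Gamma+\sum_{i,j}m(i,j)w_i^2u_iu_j\beta_{ji}+\err .
\]
Because of~\eqref{eq:c0} we may apply~\eqref{eq:elem} with $a=w_i$, $b=w_j$ and $y=u_i\beta_{ji}/r_j$. Multiplying by $m(i,j)r_ju_j$ and summing bounds the last sum by $B+(1-c_0/2)\Gamma+C\Delta+\err$.
\end{proof}

\begin{lemma}[Survival]\label{l:survival}
If $\limsup_{\zeta\to0}\Phi\le\bar\Phi$ for all $T$, then $\Prob(\cS)\ge M_0^2/(M_0^2+C\bar\Phi)$. There is a constant $C_0$ such that $R\ge1+C_0\delta$ implies this hypothesis with $\bar\Phi=C\cE/(R-1)$.
\end{lemma}
\begin{proof}
Choose $t\le T$ with $\E D_t\le\Phi/T$. The Cauchy--Schwarz inequality gives $U_t^2\le D_t(M_t+1)$. Splitting according to whether $M_t\le L$, we obtain
\[
M_0\le\E U_t\le\bigl((L+1)\Phi/T\bigr)^{1/2}+\bigl(U_0^2+C\Phi\bigr)^{1/2}\,\Prob\bigl(\sup\nolimits_{t'}M_{t'}>L\bigr)^{1/2}.
\]
Letting $\zeta\to0$, then $T\to\infty$, and then $L\to\infty$ proves the first claim. Since $|B|+\Delta\le C\Pi_1$, Lemmas~\ref{l:pairs} and~\ref{l:energy} give $(R-1)\Phi_*\le C\cE+C\delta\Phi$. This proves the second claim.
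\end{proof}

\subsection{Proof of Theorem~\ref{thm:prob}}
We first record the properties of $q_\theta$.

\begin{lemma}[Extinction probability of a tree]\label{l:q}
For $\theta>0$ we have $q_\theta\in C^2([0,1])$, $q_\theta'<0$ and $Aq_\theta=\theta\at q_\theta$. If $R>1$, then $-q_\theta'(0)=\theta$ has a unique root $\theta_*>0$.
\end{lemma}
\begin{proof}
By the bound in Lemma~\ref{l:green}, Picard iteration solves the Volterra equation $\tilde q(x)=1+\theta\int_x^1(G(\at\tilde q))'(z)\,dz$. The solution satisfies $\tilde q\ge1$ and $\tilde q'<0$. It is in $C^1$, hence in $C^2$, and $A\tilde q=\theta\at\tilde q$. Since $A\ell\le-c\ell$, we have $\E\xi_t\to0$. The bounded martingale $\tilde q(\xi_t)\exp(-\theta\int_0^t\at(\xi))$ then shows that $q_\theta=\tilde q/\tilde q(0)$. Finally, $-q_\theta'(0)/\theta=\pi(\at q_\theta)$ is continuous in $\theta$ and decreases strictly from $R$ to $0$.
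\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
We may assume that $\delta$ is small. Put $q:=q_{\theta_*}$ and $\cH:=\prod_iq(X(i))$, so that $\cH_0=1-p(x)$ and $\cH\le e^{-cM}$. It\^o's formula gives
\[
\dr\cH=\cH\sum_{i,j}m(i,j)X(j)\Bigl[\theta_*f(X(j),0)+f(X(j),X(i))\frac{q'(X(i))}{q(X(i))}\Bigr].
\]
The bracket vanishes when $X(i)=0$, and $m(i,j)\le\delta$. Hence $|\dr\cH|\le C\delta M^2e^{-cM}$.

Let $L:=c_1/\delta$ and $T_L:=\inf\{t\colon M_t\ge L\}$, where the constant $c_1$ is so small that~\eqref{eq:M} gives $\dr M\ge cM$ before $T_L$. For a small constant $\vartheta>0$ we then have $\dr e^{-\vartheta M}\le-cMe^{-\vartheta M}$ before $T_L$, and also $|\dr\cH|\le C\delta Me^{-\vartheta M}$. So the stopped process $e^{-\vartheta M}$ is a bounded supermartingale, and $\E\int_0^{T_L}Me^{-\vartheta M}dt\le C$. It follows that $M_t\to0$ and $\cH_t\to1$ on $\{T_L=\infty\}$, and that $|\E\cH_{T_L}-\cH_0|\le C\delta$. On $\{T_L<\infty\}$ we have $\cH_{T_L}\le e^{-cL}\le C\delta$. Therefore $|\Prob(T_L<\infty)-p(x)|\le C\delta$.

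Clearly $\cS\subseteq\{T_L<\infty\}$. Given the past at time $T_L<\infty$, the shifted process is again a solution of~\eqref{eq:X}. By Lemma~\ref{l:survival}, the conditional probability that it does not survive is at most $C(1/L+\delta)\le C\delta$.
\end{proof}

\section{The first correction to the threshold}\label{sec:sharp}
We treat the two parts of Theorem~\ref{thm:threshold} together as far as possible.

\begin{setting}[Near-critical regime]\label{set:critical}
Fix $\cc^\circ$ and $\omega$ as in Theorem~\ref{thm:threshold}. The quantities $\beta_n$, $\cR$, $\cR^\Delta$ and $\lambda_n$ refer to $\cc^\circ$, and all others refer to $\cc$. Enlarge $C_0$ so that $C_0\ge\sup_n|\lambda_n|$. Assume that $m$ has $\omega$-tight loops and that $|R-1|\le C_0\delta$. We distinguish two cases.
\begin{itemize}
\item In \emph{case S}, the processes $w,v,Y,Z,\Gamma$ are those of Lemma~\ref{l:weights}.
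\item In \emph{case E}, we assume $\beta^\circ>0$ and put $w:=1$, $v:=Y:=Z:=u$ and $\Gamma:=0$. Then $D=M$, and~\eqref{eq:Z} holds with the sign of $g$ reversed.
\end{itemize}
In both cases $\Phi,\Phi_*,\Pi_n$ and $B$ are defined by the same formulas as before, and $\Omega:=\cE+\delta\Phi$. A quantity is \emph{negligible} if for every $\eps>0$ there are $\eta>0$ and $C_\eps$ such that its modulus is at most $\eps\delta\Phi+C_\eps\cE$, for all $T$ and $x$, whenever $\delta$ and the distance from $\cc$ to $\cc^\circ$ are at most $\eta$.
\end{setting}
For example, $\cE$ and $\delta\Omega$ are negligible. Setting~\ref{set:critical} is assumed in all lemmas of this section, and we put $P_N:=\sum_{n=1}^Nm^n$, so that $P_N(j,k)\le\delta$.

\subsection{Crowded surroundings}
We begin by showing that, on average, the mass sees a density of order $\delta$ around it.

\begin{lemma}[Low density]\label{l:apriori}
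Let $I_n:=\sum_{j,k}m^n(j,k)Z_ju_k$. There is a constant $C_1\ge1$ such that, in both cases, $\E D_T+\av{\Gamma}\le C\Omega$ and $\av{I_n}\le C_1^n\Omega$ for all $n\in\N$.
\end{lemma}
\begin{proof}
In case S, the first bound follows from Lemmas~\ref{l:pairs} and~\ref{l:energy}. The inequality $a^2\le2ab+(a-b)^2$ gives $I_1\le2\Pi_1+C\Gamma$, so $\av{I_1}\le C\Omega$. In case E we have $\beta\ge c$, and~\eqref{eq:M} gives $\E M_T+c\av{I_1}\le C\Omega$.

In both cases $\dr Z_j\ge-CZ_j-\Gamma_j$, and the covariation of $Z_j$ and $u_k$ is nondecreasing. Together with~\eqref{eq:ubounds} this gives $\dr I_n\ge cI_{n+1}-CI_n-C\Gamma$. Since $I_n\le CD$, we obtain $\av{I_{n+1}}\le C\av{I_n}+C\Omega$, and the claim follows by induction.
\end{proof}

We measure crowding by
\[
b_j:=\delta+(Ku)_j,\qquad b_{jk}:=b_j+b_k,\qquad\text{where }K:=\sum_{n\ge1}\rho^{n-1}m^n\text{ and }\rho:=\frac1{2C_1}.
\]
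The definitions, \eqref{eq:ubounds}, \eqref{eq:u} and Lemma~\ref{l:apriori} give $K(i,j)\le\delta\le b_j\le C$ and
\begin{equation}\label{eq:b}
(P_Nu)_j\le\rho^{-N}b_j,\quad(mb)_j\le\rho^{-1}b_j,\quad|g_j|\le Cb_j,\quad\cL b_j\le Cb_j,\quad\Av{\sum_jZ_jb_j}\le C\Omega .
\end{equation}
Let $\alpha\in(0,\frac12]$. Since $b^\alpha\le\delta^{\alpha/2}+\delta^{-1/2}b$ for all $b\ge0$, the last bound shows that
\begin{equation}\label{eq:source}
\Sigma_\alpha:=\delta\Av{\sum_kZ_kb_{kk}^\alpha}\quad\text{is negligible for each fixed }\alpha .
\end{equation}
Define
\[
F(y,z):=y\Bigl(\frac z{y+z}\Bigr)^\alpha,\qquad F_n(j,k):=F\bigl(m^n(j,k),\delta b_{jk}\bigr).
\]
Then
\begin{equation}\label{eq:Fbounds}
\tfrac12\min\{m^n(j,k),\delta b_{jk}\}\le F_n(j,k)\le\min\{m^n(j,k),\delta b_{jk}^\alpha\}.
\end{equation}
Crowding may grow at a rate of order one. The small exponent $\alpha$ makes $F_n$ insensitive to this growth, as the next lemma shows.

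\begin{lemma}[One migration step]\label{l:level}
There is a constant $C_2$, independent of $n$ and $\alpha$, such that
\[
\cA F_n(j,k)\le(r_j+r_k)\bigl[(1+C_2\alpha)F_{n+1}(j,k)-(1-C_2\alpha)F_n(j,k)\bigr].
\]
\end{lemma}
\begin{proof}
The function $F=y^{1-\alpha}(yz/(y+z))^\alpha$ is a geometric mean of two concave nondecreasing functions. So it is concave and nondecreasing. It also satisfies $z\,\partial_zF\le\alpha F$, and hence $F(y,Lz)\le L^\alpha F(y,z)$ for $L\ge1$.

By concavity, the second-order term in $\cL F_n$ is nonpositive. Moreover, $\cL b_{jk}\le Cb_{jk}$, and $|\partial_{x_i}b_{jk}|\le C\delta\le Cb_{jk}$ for all $i$. Hence the first line in the definition of $\cA$ contributes at most $C\alpha F_n$. For the jump terms, Jensen's inequality and~\eqref{eq:b} give
\[
\sum_lm(j,l)F_n(l,k)\le F\bigl(m^{n+1}(j,k),\delta((mb)_j+b_k)\bigr)\le\rho^{-\alpha}F_{n+1}(j,k),
\]
and likewise in the second variable. Since $\rho^{-\alpha}\le1+C\alpha$ and $r\ge c$, the claim follows.
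\end{proof}

\begin{lemma}[Crowded meetings are rare]\label{l:crowded}
In case S, let $N\in\N$ and
\[
\cQ_N:=\sum_{j,k}Y_jY_k\min\{P_N(j,k),\delta b_{jk}\}.
\]
Then $\av{\cQ_N}$ and $\E\sum_{n\le N}\Pi_n(T)$ are negligible.
\end{lemma}
\begin{proof}
Let $N'\ge\max\{N,2,2C_2\}$ and $\alpha:=1/N'$. Put $\mathcal F_n:=\sum_{j,k}Y_jY_kF_n(j,k)$ and $y_n:=\av{\sum_{j,k}(r_j+r_k)Y_jY_kF_n(j,k)}$. Equation~\eqref{eq:pairY}, Lemma~\ref{l:level} and~\eqref{eq:Fbounds} give
\[
\E\mathcal F_n(T)+(1-C_2\alpha)y_n\le(1+C_2\alpha)y_{n+1}+C\cE+C\Sigma_\alpha .
\]
We iterate this up to level $N'$. The factor $((1+C_2\alpha)/(1-C_2\alpha))^{N'}$ is bounded uniformly in $N'$, and $y_{N'+1}\le C\av{\Pi_{N'+1}}$. So Lemma~\ref{l:pairs} yields, for $n\le N$,
\[
\E\mathcal F_n(T)+\av{\mathcal F_n}\le C\omega(N'+1)\delta\Phi+CN'(\cE+\Sigma_\alpha).
\]
By~\eqref{eq:Fbounds}, $\cQ_N\le2\sum_{n\le N}\mathcal F_n$. Choosing $N'$ large and using~\eqref{eq:source}, we see that $\av{\cQ_N}$ and $\E\cQ_N(T)$ are negligible.

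For the second claim let $\vartheta\in(0,1)$. If $b_{jk}>\vartheta$, then $P_N(j,k)\le\vartheta^{-1}\min\{P_N(j,k),\delta b_{jk}\}$, because $P_N\le\delta$. For the other pairs we use $2Y_jY_k\le Z_jv_k+Z_kv_j$ and~\eqref{eq:b}. This gives
\[
\sum_{n\le N}\Pi_n\le\vartheta^{-1}\cQ_N+\rho^{-N}\vartheta D+\err .
\]
Since $\E D_T\le C\Omega$ and $\vartheta$ is arbitrary, the claim follows.
\end{proof}

The next lemma removes the error term of the energy inequality. It rests on the following observation. If two demes with different weights send migrants to a common neighbour, then they contribute to $\Gamma$ even when that neighbour is empty.

\begin{lemma}[Demes which meet have almost equal weights]\label{l:equal}
In case S, $\av{\Delta}$ is negligible.
\end{lemma}
\begin{proof}
Let $H(a,b):=ab\,d(a,b)^2$ and $H_1:=\partial_aH$. Differentiation gives $|H_1|\le2b\,d(a,b)$, so
\begin{equation}\label{eq:H}
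0\le H\le\min\{ab,(a-b)^2\},\qquad|H_1|\le2\min\{b,|a-b|\}.
\end{equation}
Put $J:=\sum_{i,k}m(i,k)v_iv_kH(w_i,w_k)$. Then $J_0=0$. The terms with $i=k$ vanish, so no covariation enters $\dr J$. By~\eqref{eq:w} and symmetry,
\[
\tfrac12\dr J=\sum_iJ^{(i)}+\sum_{i,k}m(i,k)v_iv_k\bigl[-r_iH+g_i(H-w_iH_1)\bigr],
\]
where $H$ and $H_1$ are evaluated at $(w_i,w_k)$ and
\[
J^{(i)}:=\sum_{j,k}m(i,j)m(i,k)r_jv_jv_k\bigl[H+H_1(w_j-w_i)\bigr].
\]
By~\eqref{eq:H} and~\eqref{eq:b}, the second sum in $\frac12\dr J$ is at most $-cJ+C\cQ_1$.

By~\eqref{eq:H}, the bracket in $J^{(i)}$ is at most $2(w_i-w_k)^2+(w_i-w_j)^2$. It is also at most $w_k(w_j+3|w_i-w_j|)$. Using the Cauchy--Schwarz inequality for the second bound, we obtain
\[
J^{(i)}\le C(mv)_i\Gamma_i\qquad\text{and}\qquad J^{(i)}\le C(mY)_i\bigl((mY)_i+\Gamma_i^{1/2}\bigr).
\]
Let $\vartheta\in(0,1)$. We use the first bound if $(mv)_i\le\vartheta$ and the second otherwise. This gives $J^{(i)}\le C\vartheta\Gamma_i+C\vartheta^{-2}(mv)_i(mY)_i^2$. Furthermore,
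\[
\sum_i(mu)_i(mY)_i^2=\sum_{j,k}Y_jY_k\sum_im(j,i)(mu)_im(i,k)\le C\cQ_2 ,
\]
because the inner sum is at most $Cm^2(j,k)$ and at most $\delta(m^2u)_j$. Since $\E J_T\ge0$, we conclude that $\av{J}\le C\vartheta\av{\Gamma}+C\vartheta^{-2}\av{\cQ_2}$. By Lemmas~\ref{l:apriori} and~\ref{l:crowded}, $\av{J}$ is negligible. Finally, $\Delta\le\vartheta\Pi_1+\vartheta^{-1}J$ and $\av{\Pi_1}\le C\Omega$.
\end{proof}

\subsection{The corrector}
We now construct a test function $\Theta(j,k)$ which approximates the expected cost of the future meetings of two lineages on demes $j$ and $k$, until they have made $N$ migrations in total.

\begin{lemma}[Corrector]\label{l:corrector}
Let $N\in\N$ and $\eps'\in(0,\frac12)$. There are smooth functions $\varphi_n$ on $[0,1]^2$ and $\chi_n$ on $[0,1]$, $n\le N$, such that the following holds for all $\cc$ close enough to $\cc^\circ$. We have $|\pi(\vs\chi_n)-\lambda_n|\le\eps'$, and the function
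\[
\Theta(j,k):=\sum_{n=1}^Nm^n(j,k)\bigl(\varphi_n(x_j,x_k)\1_{j\neq k}+\chi_n(x_j)\1_{j=k}\bigr)
\]
satisfies $|\Theta|\le CP_N$ and
\begin{multline}\label{eq:corrector}
\bigl|\cA\Theta(j,k)+m(j,k)\beta(x_j,x_k)-m^{N+1}(j,k)\beta_{N+1}(x_j,x_k)\bigr|\\
\le\eps'P_{N+1}(j,k)+C_{N,\eps'}\min\{P_{N+1}(j,k),\delta b_{jk}\}.
\end{multline}
\end{lemma}
\begin{proof}
Smooth functions form a core for $\hat A$ and for $A+2\tau\partial$. Hence finite sums of products of smooth functions form a core for the generator $\hat A_x+\hat A_y$ of the product semigroup. Choose smooth $\varphi_n$ and $\chi_n$ which approximate $\cR\beta_n$ and $\cR^\Delta\beta_n$ in the graph norms. They are bounded by a constant independent of $N$ and $\eps'$. By Lemma~\ref{l:green}, the coefficients of the operators, the function $\beta$ and the numbers $\pi(\vs\chi_n)$ depend continuously on $\cc$. So for $\cc$ close to $\cc^\circ$ we can arrange that $|\pi(\vs\chi_n)-\lambda_n|\le\eps'$ and that each of the following relations holds up to $\eps'/2$ in the supremum norm:
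\begin{gather*}
\beta\approx\beta_1,\qquad\bigl(\hat A_x+\hat A_y-r(x)-r(y)\bigr)\varphi_n\approx-\beta_n,\qquad(A+2\tau\partial-2r)\chi_n(x)\approx-\beta_n(x,x),\\
r(x)\varphi_n(0,y)+r(y)\varphi_n(x,0)\approx\beta_{n+1}(x,y).
\end{gather*}
In $\cA\Theta(j,k)$ we make two simplifications. We drop the immigration terms of $\cL$. In the jump terms we replace $\Theta(l,k)$ by $\sum_nm^n(l,k)\varphi_n(0,x_k)$ and $\Theta(j,l)$ by $\sum_nm^n(j,l)\varphi_n(x_j,0)$. Both for $j\ne k$ and for $j=k$, the relations above show that the result equals
\[
\sum_{n=1}^N\bigl(m^{n+1}(j,k)\beta_{n+1}(x_j,x_k)-m^n(j,k)\beta_n(x_j,x_k)\bigr)
\]
up to small errors. This sum telescopes. The errors, including the replacement of $\beta_1$ by $\beta$, add up to at most $\eps'P_{N+1}(j,k)$.

The two simplifications cost at most $C_{N,\eps'}$ times the sum of
\[
P_N(j,k)(mu)_j,\qquad\sum_lm(j,l)u_lP_N(l,k),\qquad\delta\,m(j,k),
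\]
and the same terms with $j$ and $k$ exchanged. The third term accounts for jumps onto the diagonal. Each of these terms is at most $CP_{N+1}(j,k)$ and at most $\delta b_{jk}$. This proves~\eqref{eq:corrector}.
\end{proof}

The diagonal term in the pair formula still depends on the state of the deme. The last lemma averages this state.

\begin{lemma}[Averaging]\label{l:average}
Fix $N$, $\eps'$ and $\Theta$ as in Lemma~\ref{l:corrector}, and put $\Upsilon:=\av{\sum_kw_k^2\vs_k\Theta(k,k)}$. In both cases, up to negligible terms,
\[
\inf_i\kappa(i)\,\Phi_*-C\bigl(\eps'+\omega(N+1)\bigr)\delta\Phi\le\Upsilon\le\sup_i\kappa(i)\,\Phi_*+C\bigl(\eps'+\omega(N+1)\bigr)\delta\Phi .
\]
\end{lemma}
\begin{proof}
Put $\Theta_k:=\sum_{n\le N}m^n(k,k)\chi_n$ and $\psi_k:=G(\vs\Theta_k)/\ell$. Lemma~\ref{l:green} gives $\|\psi_k\|_{C^2}\le C_{N,\eps'}\delta$. It also gives $R\psi_k(0)=\pi(\vs\Theta_k)=:\tilde\kappa(k)$, and by Lemma~\ref{l:corrector},
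\[
|\tilde\kappa(k)-\kappa(k)|\le C\bigl(\eps'+\omega(N+1)\bigr)\delta .
\]
The identity $A(\ell\psi)=\ell\hat A\psi-\at\psi$ shows that $(\hat A-r/R)\psi_k=-\vs\Theta_k/\ell$.

We compute the drift of $\sum_kZ_k\psi_k(X(k))$ from~\eqref{eq:Z}. The covariation supplies the term $\tau\psi_k'$ of $\hat A\psi_k$, up to $\err$. In the inflow term we use $|\psi_k(X(k))-\psi_k(0)|\le C_{N,\eps'}\delta u_k$. With $|R-1|\le C_0\delta$ and~\eqref{eq:b}, we obtain
\[
\Bigl|\dr\sum_kZ_k\psi_k(X(k))+\sum_kw_k^2\vs_k\Theta(k,k)-\frac1R\sum_jr_jZ_j(m\tilde\kappa)_j\Bigr|\le C_{N,\eps'}\delta\Bigl(\Gamma+\sum_jZ_jb_j\Bigr)+\err .
\]
By Lemma~\ref{l:apriori} and~\eqref{eq:b}, the integral of the right-hand side and the boundary terms at times $0$ and $T$ are at most $C_{N,\eps'}\delta\Omega$ in expectation. They are therefore negligible. Since $(m\tilde\kappa)_j$ lies between $\inf\tilde\kappa$ and $\sup\tilde\kappa$, the claim follows.
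\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}
\begin{proof}[Proof of part \textup{(i)}]
By Lemma~\ref{l:survival} it suffices to show that $\Phi\le C_\eps\cE/\delta$, since then
\[
\Prob(\cS)\ge\Bigl(1+C_\eps+\frac{C_\eps}{\delta M_0}\Bigr)^{-1}.
\]
If $R\ge1+C_0\delta$, this bound on $\Phi$ is part of Lemma~\ref{l:survival}. Otherwise $|R-1|\le C_0\delta$, because $|\kappa|\le C_0\delta$, and we are in case S.

Take $\Theta$ from Lemma~\ref{l:corrector}. Integrating~\eqref{eq:pairY} and using~\eqref{eq:corrector} gives
\[
\av{B}\le\Upsilon+C\av{\Pi_{N+1}}+\eps'\sum_{n\le N+1}\av{\Pi_n}+C_{N,\eps'}\av{\cQ_{N+1}}+C\sum_{n\le N}\bigl(\Pi_n(0)+\E\Pi_n(T)\bigr).
\]
The last two terms are negligible by Lemma~\ref{l:crowded}. We bound the first three with Lemmas~\ref{l:pairs} and~\ref{l:average}, insert the result in Lemma~\ref{l:energy}, and use Lemma~\ref{l:equal}. Up to negligible terms, this gives
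\[
\bigl(R-1-\sup_i\kappa(i)\bigr)\Phi_*\le C\bigl(\omega(N+1)+N\eps'\bigr)\delta\Phi .
\]
The left-hand side is at least $c\eps\delta\Phi$. Choose first $N$ large, then $\eps'$ small, and then $\eta$ small. The right-hand side and the negligible terms together are then at most $\frac12c\eps\delta\Phi+C_\eps\cE$. As $\Phi$ is finite, we obtain $\Phi\le C_\eps\cE/\delta$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
It suffices to bound $\Phi=\av{M}$ uniformly in $T$. Indeed, by~\eqref{eq:M} the process $M-C\int M\,dt$ is then a supermartingale which is bounded in $L^1$. So $M$ converges almost surely, and its limit must be $0$.

For small $\eta$ we have $\beta>0$. If $R<1-C_0\delta$, then the bound follows directly from~\eqref{eq:M}. Otherwise we are in case E, and~\eqref{eq:M} gives
\begin{equation}\label{eq:Bupper}
\av{B}\le M_0+(R-1)\Phi_* .
\end{equation}
We need a lower bound on $\av{B}$. Take $\Theta$ from Lemma~\ref{l:corrector}, put $\alpha:=\eps'$, and define, for a constant $L$ to be chosen,
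\[
\Psi:=\sum_{n\ge1}(1-\alpha)^nF_n,\qquad\Xi:=\Theta-L\Psi .
\]
Lemma~\ref{l:level} and~\eqref{eq:Fbounds} give
\[
\cA\Psi\le C\eps'\Psi,\qquad\min\{P_{N+1},\delta b_{jk}\}\le2^{N+2}\Psi,\qquad\Psi(k,k)\le\alpha^{-1}\delta b_{kk}^\alpha .
\]
On the set where $\Xi(j,k)>0$ we have $L\Psi<\Theta\le CP_N$. We can therefore choose $L$, depending only on $N$ and $\eps'$, such that on this set
\[
(1+C_{N,\eps'})\min\{P_{N+1},\delta b_{jk}\}\le\eps'P_{N+1},
\]
where $C_{N,\eps'}$ is the constant in~\eqref{eq:corrector}. Since $0<P_{N+1}\le\delta$ on this set, the minimum equals $\delta b_{jk}$ and $b_{jk}\le\eps'$. In particular $|g_j|+|g_k|\le C\eps'$ there. Now~\eqref{eq:corrector} and $\beta_{N+1}\ge0$ imply that
\begin{equation}\label{eq:sub}
\1_{\Xi(j,k)>0}\,(\cA+g_j+g_k)\Xi(j,k)\ge-m(j,k)\beta_{jk}-C\eps'P_{N+1}(j,k).
\end{equation}
This also holds where $\Xi(j,k)\le0$, because $\beta\ge0$.

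Put $V:=\sum_{j,k}u_ju_k\Xi^+(j,k)\ge0$. By Tanaka's formula, $\Xi^+(j,k)-\int\1_{\Xi(j,k)>0}\,d\Xi(j,k)$ is nondecreasing. Convexity gives $\Xi^+(l,k)-\Xi^+(j,k)\ge\1_{\Xi(j,k)>0}(\Xi(l,k)-\Xi(j,k))$, and likewise in the second variable. Hence the computation leading to~\eqref{eq:pairu}, together with~\eqref{eq:sub} and $\Xi^+\ge\Xi$, yields
\[
\E V_T\ge-\av{B}-C\eps'\sum_{n\le N+1}\av{I_n}+\Upsilon-CL\alpha^{-1}\Sigma_\alpha .
\]
Only pairs with $b_{jk}\le\eps'$ contribute to $V$. So~\eqref{eq:b} gives $V\le C\rho^{-N}\eps'M$, and $\E V_T\le C\rho^{-N}\eps'\Omega$ by Lemma~\ref{l:apriori}. We combine these estimates with Lemmas~\ref{l:apriori} and~\ref{l:average}, with~\eqref{eq:source} and with~\eqref{eq:Bupper}. Up to negligible terms,
\[
\bigl(\inf_i\kappa(i)-(R-1)\bigr)\Phi_*\le C\bigl(\omega(N+1)+\rho^{-N-1}\eps'\bigr)\delta\Phi .
\]
The left-hand side is at least $c\eps\delta\Phi$. Choosing $N$, then $\eps'$, and then $\eta$ as in part~(i) gives $\Phi\le C_\eps\cE/\delta$ for all $T$. This completes the proof of Theorem~\ref{thm:threshold}.
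\end{proof}

\end{document}
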